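\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Relatively Compressed Gorenstein Algebras]
{A short proof of the resolution theorem for relatively compressed
Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore, Mir\'o-Roig and Nagel found the minimal free resolution of an
Artinian Gorenstein algebra of even socle degree that is relatively
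compressed with respect to a general complete intersection, in
characteristic zero. Their proof, and a recent shorter one, rest on
Stanley's theorem on the Strong Lefschetz Property. We give a short proof
that quotes only textbook facts. The essential step is reduced, by the
substitution $y_i\mapsto 1/y_i$, to the fact that the multiplicity of a
polynomial at a point is at most its degree.

A separate elementary lemma then removes the assumption on the
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec-intro}

Let $R=k[x_1,\dots,x_n]$, where $k$ is an infinite field. A graded
Artinian algebra $R/I$ is {\em Gorenstein of socle degree $s$} if its
socle is one-dimensional and lies in degree $s$. We are concerned with the
largest such algebras that satisfy some prescribed equations.

\begin{definition}[\cite{MMN}, Definition 1.1] \label{def-compr}
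Let $\fa\subset R$ be a homogeneous ideal. An Artinian Gorenstein quotient
of $R/\fa$ of socle degree $s$ is {\em relatively compressed with respect
to $\fa$} if no graded Artinian Gorenstein quotient of $R/\fa$ of socle
degree $s$ has greater length.
\end{definition}

The main theorem of Migliore, Mir\'o-Roig and Nagel (\cite{MMN},
Theorem 3.5) gives the minimal free resolution of such an algebra
$A=R/I$ when $s=2t$ is even, $\fa$ is a general complete intersection, and
$k$ has characteristic zero. The rows of the Betti table above the middle
one come from the Koszul complex of $\fa$, the rows below it are dual to
these, and the middle row is forced by the Hilbert function. For $\fa=0$
this was known earlier (cf.\ \cite{boij}).

The difficulty lies in showing that $I$ and $\fa$ agree up to degree $t$.
In \cite{MMN} this is quoted from Iarrobino and Kanev (\cite{IK},
Theorem 4.16), who rely in turn on Stanley's theorem that monomial complete
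intersections have the Strong Lefschetz Property. The simplest proof of
the resolution theorem that we know in the literature is that of Dannetun
(\cite{dannetun}, Section 2). It shortens the homological part by means of
a lemma of Pardue and Richert \cite{PR}. For the Hilbert function it uses
\cite{MM}, Lemma 2.6, under a maximal rank hypothesis that is again
supplied by Stanley's theorem. That theorem has been proved with the Hard
Lefschetz Theorem \cite{stanley}, with representations of
$\mathfrak{sl}_2$ \cite{watanabe}, and by several inductive arguments
(\cite{RRR}, \cite{HP}, \cite{PT}).

In Section \ref{sec-hilb} we settle this difficulty directly. If the
required statement failed, there would be a nonzero form whose reciprocal
polynomial vanishes at $(1,\dots,1)$ to an order greater than its degree.
This argument (Lemma \ref{lem-key}) is the simplification that we offer.
It takes a few lines, and it uses no Lefschetz theorem, representation
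theory or induction. The {\em statement} of the lemma is not new, being a
form of Stanley's theorem. Its tools are also familiar: the duality between
powers of linear forms and multiple points is due to Emsalem and Iarrobino
\cite{EI}, and it has often been combined with Cremona transformations,
for instance by Nagel and Trok \cite{NT}. The passage from the lemma to a
Gorenstein algebra by a colon ideal is as in \cite{MM}.

In Section \ref{sec-res} we state the theorem and read off the Betti
numbers, including a closed formula for the middle row. The idea here,
comparison with $R/\fa$ followed by duality, is that of \cite{MMN} and
\cite{dannetun}. Computing $\Tor$ with the Koszul complex of the variables
makes the comparison immediate. This completes the proof.

Section \ref{sec-char} is a supplement, not needed for the theorem of
\cite{MMN}. There we replace Lemma \ref{lem-key} by a lemma valid over
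every infinite field. Hence the theorem holds in all characteristics,
without the numerical restrictions of \cite{MMN}, Remark 3.6.

\section{The Hilbert function of a relatively compressed Gorenstein
algebra} \label{sec-hilb}

\begin{notation}
For a graded quotient $A$ of $R$ we write $h_A(j)=\dim_k A_j$ and
$\beta_{i,j}(A)=\dim_k\Tor_i^R(A,k)_j$. A property holds for {\em general}
forms of given degrees if it holds on a non-empty Zariski open set of
tuples of such forms. In this section and the next, $k$ has characteristic
zero.
\end{notation}

We use the following textbook facts (cf.\ \cite{BH}, Chapters 1--4).
\begin{itemize}
\item[(F1)] If $n$ forms of positive degrees $d_1,\dots,d_n$ define an
Artinian quotient of $R$, then they are a regular sequence and the quotient
is Gorenstein of socle degree $\sum(d_i-1)$. The quotient by any regular
sequence of forms is minimally resolved by its Koszul complex.
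\item[(F2)] If $A$ is Artinian Gorenstein of socle degree $s$, then the
pairings $A_j\times A_{s-j}\to A_s\cong k$ are perfect, and
$\beta_{i,j}(A)=\beta_{n-i,\,s+n-j}(A)$ for all $i,j$.
\end{itemize}

\begin{lemma} \label{lem-key}
Let $d_0\ge0$ and $d_1,\dots,d_n\ge1$. Put $e=\sum_{i=1}^n(d_i-1)$ and
$L=x_1+\dots+x_n$. If $2m\ge e+d_0$, then the ideal
$J=(L^{d_0},x_1^{d_1},\dots,x_n^{d_n})$ contains $R_m$.
\end{lemma}

\begin{proof}
Let $R$ act on $S=k[y_1,\dots,y_n]$ by $x_i=\partial/\partial y_i$. The
pairings $R_j\times S_j\to k$ are perfect. So if $J_m\ne R_m$, there is a
nonzero $F\in S_m$ that is annihilated by $J_m$, and hence by $J$.

Let $P=(1,\dots,1)$. Every $H\in S_j$ satisfies $L^j\circ H=j!\,H(P)$.
For a monomial $D\in R$ of degree $i\le m-d_0$ this gives
\[
(m-i)!\,(D\circ F)(P)=DL^{m-i}\circ F=0 .
\]
Thus $F$ has multiplicity at least $m-d_0+1$ at $P$.

Since $x_i^{d_i}\circ F=0$, the degree of $F$ in $y_i$ is less than $d_i$.
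Therefore
\[
F^*=y_1^{d_1-1}\cdots y_n^{d_n-1}\,F(1/y_1,\dots,1/y_n)
\]
is a nonzero polynomial, of degree $e-m$. The substitution
$y_i\mapsto1/y_i$ is an automorphism of the local ring at $P$, and the
$y_i$ are units there, so $F^*$ and $F$ have the same multiplicity at $P$.
The multiplicity of a nonzero polynomial is at most its degree. Hence
$m-d_0+1\le e-m$, contradicting $2m\ge e+d_0$.
\end{proof}

If $\fa$ is a complete intersection of type $(d_1,\dots,d_n)$ with
$\sum(d_i-1)<2t$, then $R/\fa$ has no quotient of socle degree $2t$. So
the numerical assumption in the next result costs nothing.

\begin{proposition} \label{prop-hilb}
Let $\fa=(G_1,\dots,G_r)$ be a general complete intersection of type
$(d_1,\dots,d_r)$, where either $r<n$, or $r=n$ and $\sum(d_i-1)\ge2t$.
If $A=R/I$ is Gorenstein of socle degree $2t$ and relatively compressed
with respect to $\fa$, then $I_j=\fa_j$ for all $j\le t$.
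\end{proposition}

\begin{proof}
By (F2), any Gorenstein quotient $A$ of $R/\fa$ of socle degree $2t$ has
length
\[
h_A(t)+2\sum_{j<t}h_A(j)\ \le\ h_{R/\fa}(t)+2\sum_{j<t}h_{R/\fa}(j),
\]
with equality exactly when its ideal agrees with $\fa$ in degrees $\le t$.
It therefore suffices to find one such quotient for which equality holds.

Put $d_i=2t+1$ for $r<i\le n$. Then $e=\sum_{i=1}^n(d_i-1)\ge2t$, and we
put $d_0=e-2t$. For forms $G_0,\dots,G_n$ of degrees $d_0,\dots,d_n$,
consider the conditions
\begin{equation} \label{eq-open}
R_{e+1}\subset(G_1,\dots,G_n),\qquad R_{e-t}\subset(G_0,\dots,G_n).
\end{equation}
Each says that a certain linear map is surjective, so each is open. The
first holds for $G_i=x_i^{d_i}$, and the second can be met by
Lemma \ref{lem-key}, since $2(e-t)=e+d_0$. So both hold for some tuple.
Keeping its entries $G_0,G_{r+1},\dots,G_n$ fixed, we see that both hold
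for general $G_1,\dots,G_r$.

Let $\fc=(G_1,\dots,G_n)$ and $I'=\fc:G_0\supset\fa$. By (F1), $C=R/\fc$ is
Gorenstein of socle degree $e$. A form $f\in I'$ of degree $j\le t$
annihilates $G_0C$, which contains $C_{e-j}$ by \eqref{eq-open}. By (F2),
$f\in\fc_j=\fa_j$. Thus $I'$ agrees with $\fa$ in degrees $\le t$.
Finally, multiplication by $G_0$ embeds the nonzero module $R/I'$ in $C$,
raising degrees by $d_0$. So the socle of $R/I'$ is one-dimensional and
lies in degree $e-d_0=2t$, and $R/I'$ is the required quotient.
\end{proof}

\section{The minimal free resolution in even socle degree}
\label{sec-res}

\begin{notation}
Given $(d_1,\dots,d_r)$, let $b_{i,j}$ be the number of $i$-element
subsets $T\subset\{1,\dots,r\}$ with $\sum_{l\in T}d_l=j$. We put
\[
K_i=\bigwedge^i\Bigl(\bigoplus_{l=1}^rR(-d_l)\Bigr)
   =\bigoplus_jR(-j)^{b_{i,j}},
\qquad
K_i^{\le y}=\bigoplus_{j\le y}R(-j)^{b_{i,j}},
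\]
and we write $(-)^\vee$ for the $R$-dual.
\end{notation}

\begin{theorem}[\cite{MMN}, Theorem 3.5] \label{thm-main}
Let $k$ have characteristic zero, and let $\fa\subset R$ be a general
complete intersection of type $(d_1,\dots,d_r)$, $r\le n$. Let $A=R/I$ be
an Artinian Gorenstein algebra of socle degree $2t$, relatively compressed
with respect to $\fa$. Then
\[
h_A(j)=\min\{h_{R/\fa}(j),\,h_{R/\fa}(2t-j)\},
\]
and the minimal free resolution of $A$ has the form
\[
0\to R(-2t-n)\to F_{n-1}\to\dots\to F_1\to R\to A\to0,
\]
where, for $1\le i\le n-1$,
\[
F_i=K_i^{\le t+i-1}\ \oplus\ R(-t-i)^{\alpha_i}\ \oplus\
\bigl(K_{n-i}^{\le t+n-i-1}\bigr)^\vee(-2t-n).
\]
The integers $\alpha_i$ satisfy $\alpha_i=\alpha_{n-i}$ and are determined
by $h_A$. Explicitly, if $\sum_j c_jZ^j=(1-Z)^n\sum_jh_A(j)Z^j$, then
\begin{equation} \label{eq-alpha}
(-1)^i\alpha_i=c_{t+i}-\sum_{l>i}(-1)^lb_{l,\,t+i}
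               -\sum_{l<i}(-1)^lb_{n-l,\,t+n-i}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop-hilb}, the surjection $R/\fa\to A$ is bijective
in degrees $\le t$. Together with $h_A(j)=h_A(2t-j)$, this gives the
Hilbert function.

For any graded module $M$, the Koszul complex of the variables computes
$\Tor_i^R(M,k)_j$ as the homology of
\[
\textstyle
\bigwedge^{i+1}R_1\otimes M_{j-i-1}\longrightarrow
\bigwedge^{i}R_1\otimes M_{j-i}\longrightarrow
\bigwedge^{i-1}R_1\otimes M_{j-i+1}.
\]
If $j-i<t$, this complex is the same for $M=A$ and for $M=R/\fa$, and
$\beta_{i,j}(R/\fa)=b_{i,j}$ by (F1). The symmetry in (F2) exchanges the
ranges $j-i<t$ and $j-i>t$. Hence
\begin{equation} \label{eq-betti}
\beta_{i,j}(A)=
\begin{cases}
b_{i,j} & \text{if } j-i<t,\\
b_{n-i,\,2t+n-j} & \text{if } j-i>t.
\end{cases}
\end{equation}
These are the first and third summands of $F_i$. The second has rank
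$\alpha_i:=\beta_{i,t+i}(A)$. By (F2) again, $\alpha_i=\alpha_{n-i}$ and
the last free module is $R(-2t-n)$. Finally, taking Hilbert series in the
resolution gives $c_{t+i}=\sum_l(-1)^l\beta_{l,t+i}(A)$, and substituting
\eqref{eq-betti} for the terms with $l\ne i$ yields \eqref{eq-alpha}.
\end{proof}

\begin{remark}
In \cite{MMN} the generators of $\fa$ of degree greater than $t$ are
discarded beforehand. Then $K_1^{\le t}=\bigoplus_{l=1}^r R(-d_l)$, which
is how this module appears there in $F_1$ and, dually, in $F_{n-1}$.
\end{remark}

\begin{example}
Take $n=4$, $t=5$ and $\fa$ of type $(3,3,4)$, as in \cite{MMN},
Example 3.7. The Hilbert function of $A$ is
\[
1\ \ 4\ \ 10\ \ 18\ \ 26\ \ 32\ \ 26\ \ 18\ \ 10\ \ 4\ \ 1,
\]
so $c_6=-8$ and $c_7=20$. The only nonzero $b_{i,j}$ that enters
\eqref{eq-alpha} for $\alpha_1$ or $\alpha_2$ is $b_{2,6}=1$. Hence
$\alpha_1=\alpha_3=9$ and $\alpha_2=20$, and
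\begin{align*}
F_1&=R(-3)^2\oplus R(-4)\oplus R(-6)^9,\\
F_2&=R(-6)\oplus R(-7)^{20}\oplus R(-8),\\
F_3&=R(-8)^9\oplus R(-10)\oplus R(-11)^2.
\end{align*}
\end{example}

\section{Extension to arbitrary characteristic} \label{sec-char}

The characteristic was used only in Lemma \ref{lem-key}. That lemma can
fail in characteristic $p$, where $L^p\in(x_1^p,\dots,x_n^p)$. However,
the proof of Proposition \ref{prop-hilb} needs only {\em some} forms of
the given degrees whose ideal contains $R_m$. We obtain these from a chain
of binary forms, by the standard device of rescaling monomials by powers
of a parameter.

\begin{lemma} \label{lem-anychar}
Let $k$ be any infinite field, let $d_0\ge0$ and $d_1,\dots,d_n\ge1$, and
assume that $2m\ge d_0+\sum_{i=1}^n(d_i-1)$. For all but finitely many
$q\in k$, the ideal $J$ generated by
\[
G_0=x_1^{d_0},\qquad
G_i=\sum_{v=0}^{d_i}q^{v^2}x_i^vx_{i+1}^{d_i-v}\quad(0<i<n),\qquad
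G_n=x_n^{d_n}
\]
contains $R_m$.
\end{lemma}

\begin{proof}
Assume $q\ne0$. We index the monomials of degree $m$ by the sequences of
integers $0=\mu_0\le\mu_1\le\dots\le\mu_n=\mu_{n+1}=m$, writing
$x^\mu=\prod_{i=1}^nx_i^{\mu_i-\mu_{i-1}}$. Put
\[
\sigma_i=d_0+\sum_{j=1}^i(d_j-1),\qquad
w(\mu)=2\sum_{j=1}^{n-1}\mu_j(\sigma_j-\mu_{j+1}),\qquad
[\mu]=q^{w(\mu)}x^\mu .
\]
For each $\mu$ we will find an element of $J$ of the form
\begin{equation} \label{eq-row}
[\mu]+\sum_{\nu\ne\mu}p_{\mu\nu}(q)\,[\nu],
\end{equation}
where the $p_{\mu\nu}$ are fixed polynomials without constant term. The
determinant of the coefficient matrix of these elements is then a
polynomial in $q$ with constant term $1$, and the lemma follows.

Let $i\in\{0,\dots,n\}$ be the least index with
$\mu_i+\mu_{i+1}\ge\sigma_i$. It exists because $2m\ge\sigma_n$. If $i=0$,
then $\mu_1\ge d_0$ and $G_0$ divides $x^\mu$. If $i>0$, then minimality
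gives
\[
\mu_{i-1}+\mu_i\le\sigma_{i-1}-1=\sigma_i-d_i .
\]
For $i=n$ this implies $m-\mu_{n-1}\ge d_n$, so $G_n$ divides $x^\mu$. In
both of these cases $[\mu]\in J$.

Now let $0<i<n$, and put $z=\sigma_i-\mu_{i-1}-\mu_{i+1}$. Our two
inequalities read
\[
\mu_i-\mu_{i-1}\ge z,\qquad \mu_{i+1}-\mu_i\ge d_i-z .
\]
So if $u$ is the integer in $[0,d_i]$ nearest to $z$, then
$x_i^ux_{i+1}^{d_i-u}$ divides $x^\mu$. Multiplying $G_i$ by the quotient
gives $\sum_vq^{v^2}x^{\mu(v)}\in J$, where $\mu(v)$ is obtained from
$\mu$ by adding $v-u$ to $\mu_i$. As a function of $\mu_i$ alone, $w$ is
affine with slope $2z$, so $w(\mu(v))=w(\mu)+2z(v-u)$. Up to a power of
$q$, our element of $J$ is therefore
\[
\sum_{v=0}^{d_i}q^{(v-z)^2-(u-z)^2}\,[\mu(v)] .
\]
The exponent is zero for $v=u$ and positive for $v\ne u$, so this has the
form \eqref{eq-row}.
\end{proof}

\begin{corollary}
Theorem \ref{thm-main} holds over every infinite field.
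\end{corollary}

\begin{proof}
Use Lemma \ref{lem-anychar} in place of Lemma \ref{lem-key} in the proof
of Proposition \ref{prop-hilb}. Nothing else changes.
\end{proof}

\begin{remark}
Let $G_0,\dots,G_n$ be general forms over any infinite field, and let
$C=R/(G_1,\dots,G_n)$ have socle degree $e$. By Lemma \ref{lem-anychar},
multiplication by $G_0$ from $C_j$ to $C_{j+d_0}$ is surjective for
$2j+d_0\ge e$. By (F2) it is then injective for $2j+d_0\le e$. Thus
Fr\"oberg's conjecture \cite{froberg} for $n+1$ forms holds in every
characteristic. In characteristic zero this is the well-known consequence
of Stanley's theorem. In characteristic $2$, the Strong Lefschetz Property
of generic complete intersections is proved in \cite{AOPP}, where it is
described as folklore. We do not know a reference covering all odd
characteristics.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AOPP} K.\ Adiprasito, R.\ Oba, S.\ Papadakis and V.\ Petrotou,
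{\em Parseval-Rayleigh identities for homogeneous complete intersections},
arXiv:2511.05288.

\bibitem{boij} M.\ Boij, {\em Betti numbers of compressed level algebras},
J.\ Pure Appl.\ Algebra {\bf 134} (1999), 111--131.

\bibitem{BH} W.\ Bruns and J.\ Herzog, ``Cohen-Macaulay rings,'' Cambridge
Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1993.

\bibitem{dannetun} E.\ Dannetun, {\em Betti numbers of ideals generated by
$n+1$ powers of general linear forms}, arXiv:2602.19978.

\bibitem{EI} J.\ Emsalem and A.\ Iarrobino, {\em Inverse system of a
symbolic power, I}, J.\ Algebra {\bf 174} (1995), 1080--1090.

\bibitem{froberg} R.\ Fr\"oberg, {\em An inequality for Hilbert series of
graded algebras}, Math.\ Scand.\ {\bf 56} (1985), 117--144.

\bibitem{HP} J.\ Herzog and D.\ Popescu, {\em The strong Lefschetz
property and simple extensions}, arXiv:math/0506537.

\bibitem{IK} A.\ Iarrobino and V.\ Kanev, ``Power sums, Gorenstein
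algebras, and determinantal loci,'' Lecture Notes in Mathematics
{\bf 1721}, Springer, 1999.

\bibitem{MM} J.\ Migliore and R.\ M.\ Mir\'o-Roig, {\em On the minimal
free resolution of $n+1$ general forms}, Trans.\ Amer.\ Math.\ Soc.\
{\bf 355} (2003), 1--36.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel,
{\em Minimal resolution of relatively compressed level algebras},
J.\ Algebra {\bf 284} (2005), 333--370; arXiv:math/0403045.

\bibitem{NT} U.\ Nagel and B.\ Trok, {\em Interpolation and the weak
Lefschetz property}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 372} (2019),
8849--8870.

\bibitem{PR} K.\ Pardue and B.\ Richert, {\em Syzygies of semi-regular
sequences}, Illinois J.\ Math.\ {\bf 53} (2009), 349--364.

\bibitem{PT} H.\ V.\ N.\ Phuong and Q.\ H.\ Tran, {\em A new proof of
Stanley's theorem on the strong Lefschetz property}, arXiv:2211.13548.

\bibitem{RRR} L.\ Reid, L.\ G.\ Roberts and M.\ Roitman, {\em On complete
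intersections and their Hilbert functions}, Canad.\ Math.\ Bull.\ {\bf 34}
(1991), 525--535.

\bibitem{stanley} R.\ Stanley, {\em Weyl groups, the hard Lefschetz
theorem, and the Sperner property}, SIAM J.\ Algebraic Discrete Methods
{\bf 1} (1980), 168--184.

\bibitem{watanabe} J.\ Watanabe, {\em The Dilworth number of Artinian
rings and finite posets with rank function}, in ``Commutative algebra and
combinatorics,'' Adv.\ Stud.\ Pure Math.\ {\bf 11} (1987), 303--312.

\end{thebibliography}

\end{document}
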